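\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Caffarelli-Kohn-Nirenberg inequality]{Stability of the Caffarelli-Kohn-Nirenberg inequality: the sharp range of existence of minimizers near the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

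\begin{abstract}
We study when the best constant $c_{BE}$ in the Bianchi-Egnell stability estimate for the Caffarelli-Kohn-Nirenberg inequality, with weights $a,b$ in $\bbr^N$, is attained. Wei and Wu obtained minimizers above a curve $b_{FS}^*(a)$ and expected none below it. For $N=2,3$ and all exponents close to the critical one, that is, for $b-a$ small, we give a necessary and sufficient condition: a minimizer exists if and only if $a>a_\sharp(b-a)$, where $a_\sharp$ is an analytic function whose leading terms we compute. Otherwise $c_{BE}$ equals an explicit spectral constant. In particular, the stability constant of the three-dimensional Hardy-Sobolev inequality ($a=b$) is attained for every value of the parameter. This is false in each dimension $N\geq4$. For $N=3$ and small $a>0$, minimizers disappear and then reappear as $b$ increases, so the existence region is not the region above a curve.

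\vspace{3mm}\noindent{\bf Keywords:} Caffarelli-Kohn-Nirenberg inequality; Hardy-Sobolev inequality; Sharp stability constant; Existence and nonexistence of minimizers.

\vspace{3mm}\noindent{\bf AMS} Subject Classification 2020: 35A23; 35B33; 35J20; 46E35.
\end{abstract}

\maketitle

\section{Introduction}
For $N\geq2$ and $a<a_c:=\frac{N-2}{2}$, let $D^{1,2}_a(\bbr^N)$ be the completion of $C_c^\infty(\bbr^N\backslash\{0\})$ in the norm $\|u\|_{D^{1,2}_a}=\||x|^{-a}\nabla u\|_{L^2}$. The Caffarelli-Kohn-Nirenberg (CKN) inequality \cite{CKN1984}, written with its best constant, is
\begin{equation}\label{ckn}
\||x|^{-b}u\|_{L^{p+1}}^2\leq C_{a,b,N}\|u\|_{D^{1,2}_a}^2,\qquad p=\frac{N+2(1+a-b)}{N-2(1+a-b)},
\end{equation}
where $a\leq b<a+1$, and $a<b$ if $N=2$. We shall describe the parameters by
\begin{equation}\label{mns}
m=\frac{2}{p-1},\qquad \nu=m\sqrt{1+\frac{N-1}{(a_c-a)^2}},\qquad s=\nu-m,\qquad\mu=\nu(\nu+1).
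\end{equation}
The Felli-Schneider curve $b=b_{FS}(a)$ of \cite{FS2003} is $\{s=1\}$. We call $(a,b)$ {\it admissible} if $s>1$, which means that either
\begin{enumerate}
\item[$(1)$] $a<0$ and $b_{FS}(a)<b<a+1$, or
\item[$(2)$] $0\leq a<a_c$, $a\leq b<a+1$ and $a+b>0$.
\end{enumerate}
For such pairs it is known \cite{L1983,CC1993,DEL2016} that the set $\mathcal{Z}$ of functions giving equality in \eqref{ckn} consists of the real multiples and dilations of $(1+|x|^{(a_c-a)(p-1)})^{-m}$.

\vskip0.12in

Answering a question of Brezis and Lieb \cite{BL1985}, Bianchi and Egnell \cite{BE1991} showed that the Sobolev deficit controls the squared distance to the extremal functions. Wei and Wu \cite{WW2022,WW2024} proved the same for \eqref{ckn}: for admissible pairs,
\begin{equation}\label{cbe}
c_{BE}:=\inf_{u\in D^{1,2}_a(\bbr^N)\backslash\mathcal{Z}}\frac{\|u\|^2_{D^{1,2}_a}-C_{a,b,N}^{-1}\||x|^{-b}u\|^2_{L^{p+1}}}{dist_{D^{1,2}_{a}}^2(u,\mathcal{Z})}>0.
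\end{equation}
They also computed the lower limit $\lambda_*$ of this quotient near $\mathcal{Z}$:
\begin{equation}\label{lambda}
c_{BE}\leq\lambda_*=\min\Big\{\lambda_1,\frac{2}{m+3}\Big\},\qquad\lambda_1:=1-\frac{(m+1)(m+2)}{\nu(\nu+1)}.
\end{equation}
Here $\lambda_*=\lambda_1$ exactly when $s\leq2$.

K\"onig \cite{K2023,K2025} proved that the stability constant of the Sobolev inequality is attained. The main theorem of \cite{WW2024} states that \eqref{cbe} has a minimizer if $s\geq2$, that is, if
\[
b\geq b_{FS}^*(a)=\frac{(a_c-a)N}{a_c-a+\sqrt{(a_c-a)^2+N-1}}+a-a_c,
\]
and its authors expected that there is none for $1<s<2$. Deng, Tian and Wei \cite{DTW} enlarged the existence region by comparing $\lambda_1$ with the level of two distant bubbles (see the account in \cite{CGK}). Chakraborty, Ghosh and Karmakar \cite{CGK} studied the line $a=b$, where \eqref{ckn} is the Hardy-Sobolev inequality with potential $a(N-2-a)|x|^{-2}$. They noticed that concentration away from the origin, which \cite{WW2024} does not exclude, produces a third critical level. They obtained minimizers for $a\geq a_0(N)>0$. For $N\geq4$, $a_0$ is the point where $\lambda_1$ equals the infimum over radial functions, and $a_0(3)=\frac12(1-(\frac37)^{3/4})\approx0.235$. Lower bounds for $c_{BE}$ with the optimal dependence on $N$ are due to Li and Wei \cite{LW}.

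\vskip0.12in

These existence results are sufficient conditions, and they come from radial test functions. Our main result is a necessary and sufficient condition in dimensions two and three, for all exponents near the critical one.

\begin{theorem}\label{thm1}
Let $N=2$ or $N=3$. There are $\delta>0$ and a real analytic function $a_\sharp$ on $(-\delta,\delta)$, with
\[
a_\sharp(\beta)=-\beta+\tfrac52\beta^2+O(\beta^3)\ \text{ if }N=2,\qquad a_\sharp(\beta)=\tfrac{135}{136}\beta+O(\beta^2)\ \text{ if }N=3,
\]
such that for every admissible pair with $b-a<\delta$:
\begin{enumerate}
\item[$(i)$] if $a>a_\sharp(b-a)$, then $c_{BE}<\lambda_*$ and \eqref{cbe} has a minimizer;
\item[$(ii)$] if $a\leq a_\sharp(b-a)$, then $c_{BE}=\lambda_1$ and \eqref{cbe} has no minimizer.
\end{enumerate}
In particular, for $N=3$ and $b=a$, a minimizer exists for every $0<a<\frac12$.
\end{theorem}

The threshold is the zero set of the function $J$ in \eqref{J} below. The last assertion of the theorem is special to dimension three.

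\begin{theorem}\label{thm2}
Let $N\geq4$. There is $\delta>0$ such that for every admissible pair with $|a|+|b|<\delta$, the case $a=b$ included, $c_{BE}=\lambda_1$ and \eqref{cbe} has no minimizer.
\end{theorem}

Thus the restriction $a\geq a_0(N)$ in \cite{CGK} can be dropped if and only if $N=3$. We also obtain an explicit existence criterion which involves no small parameter.

\begin{theorem}\label{thm3}
Let $N\geq2$, $p\geq2$ and $1<s<2$. Put $\mu_0=(m+2)(m+3)$,
\[
\mu_2=\frac{m+2s}{2}+\Big(1+\frac{1}{2m+4s}\Big)\Big(m^2+\frac{2N(\nu^2-m^2)}{N-1}\Big),\qquad c_0=\frac{(2m+5)s^2}{(m+1)(2\nu+3)^2}.
\]
Then $c_{BE}<\lambda_*$ and \eqref{cbe} has a minimizer, provided
\[
\Sigma:=c_0\Big(2-m+\frac{6\mu}{\mu_0-\mu}\Big)+\frac{2(N-1)}{N+2}(1+c_0)\Big(2-m+\frac{6\mu}{\mu_2-\mu}\Big)>4(m+1).
\]
\end{theorem}

\begin{remark}
$(a)$ Let $N=3$ and fix a small $a>0$. There is $b_\sharp(a)=\frac{271}{135}a+O(a^2)$ such that a minimizer exists for $a\leq b<b_\sharp(a)$, does not exist for $b_\sharp(a)\leq b<a+\delta$, and exists again for $b\geq b_{FS}^*(a)$. So the picture proposed in \cite{WW2024} cannot be repaired by replacing $b_{FS}^*$ with another function of $a$.

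$(b)$ Let $N=2$ and $a\to0^-$. Then $b_{FS}(a)=O(|a|^3)$ and $b_{FS}^*(a)=|a|+O(a^2)$, while the true threshold is $b=\frac52a^2+O(|a|^3)$.

$(c)$ For $N=4$ and $a=b$, the condition $s\geq2$ means $a\geq0.387\ldots$. Theorem~\ref{thm3} applies, for instance, at $s=\frac65$, where $a=0.116\ldots$ and $\Sigma=8.07\ldots$.

$(d)$ We do not settle the whole strip $1<s<2$. The numbers $\delta$ come from compactness, and we do not know whether, for every $N$ and $p$, the values of $a$ with a minimizer form an interval.
\end{remark}

\vskip0.12in

We now describe the proofs and their sources. The appendix of \cite{WW2024} expands the quotient along a straight line. We add the second order correction, as Frank \cite{F2022} and Frank and Peteranderl \cite{FP2024} did for degenerate stability, and this can reverse the sign of the quartic term $J$. The main work is to show that near $(a,b)=(0,0)$ the sign of $J$ decides the global problem. At that point all orders of the expansion vanish, because translated bubbles are extremal. We compute the first variation in $(a,b)$ along the whole family of translated bubbles, and find its sign by comparing beta distributions. Approximately translated bubbles, and the separation of the angular energy from the deficit, also appear in \cite{LW}. For $N=2$ the limiting inequality is Onofri's, as in \cite{DET2008}. An Onofri type limit was recently used in \cite{PWW} to prove nonattainment for the one-dimensional fractional Sobolev inequality. For $N=3$ and $a=b$ we pass below the third critical level by a Green function computation in the spirit of Schoen \cite{S1984}; compare the stability mass of \cite{AKRW}. The compactness argument is K\"onig's \cite{K2025}, with the addition made in \cite{CGK}.

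\vskip0.12in

\noindent{\bf\large Notations.} $C$ and $c$ are positive constants which may change from line to line, and $(\alpha)_j=\alpha(\alpha+1)\cdots(\alpha+j-1)$. Subsequences are not relabelled.

\section{Preliminaries}
Equip $\cC=\bbr\times\bbs^{N-1}$ with the measure $dt\,d\theta$, where $d\theta$ has total mass one, and write $|\cdot|_r$ for the norm of $L^r(\cC)$. Put $q=p+1=2+\frac2m$, $\gamma=\frac{a_c-a}{m}$ and $\kappa=\gamma^{-2}$. The substitution $u(x)=|x|^{a-a_c}v(-\gamma\ln|x|,\frac{x}{|x|})$ maps $D^{1,2}_a(\bbr^N)$ onto $H^1(\cC)$ (cf. \cite{CW2001}). Up to a constant factor, the squared norm becomes
\[
\|v\|^2=\int_{\cC}v_t^2+\kappa|\nabla_\theta v|^2+m^2v^2=\int_\cC vLv,\qquad L=-\partial_t^2-\kappa\Delta_\theta+m^2.
\]
We use the coordinates $P=(\ve,h)$ given by
\[
\ve=2(m-a_c)=\frac{N(b-a)}{1+a-b},\qquad h=(N-1)\kappa-2m-1=\nu^2-(m+1)^2.
\]
Admissibility means $h>0$ and $\ve\geq0$, with $\ve>0$ if $N=2$. For fixed $\ve$, $h$ increases with $a$. For $N\geq3$, $P=0$ is the Sobolev case.

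Let $\rho=1/\cosh t$, $z=\tanh t$ and $\Psi=\rho^m$, so that $L\Psi=m(m+1)\Psi^p$. The set $\mathcal{Z}$ becomes $\mathcal{Y}=\{c\Psi_\tau\mid c,\tau\in\bbr\}$, where $\Psi_\tau=\Psi(\cdot-\tau)$. Define
\[
Q(v)=\frac{\|\Psi\|^2}{|\Psi|_q^2}|v|_q^2,\qquad M(v)=\max_{\tau\in\bbr}\frac{\langle v,\Psi_\tau\rangle^2}{\|\Psi\|^2},\qquad\Theta(v)=\frac{|\nabla_\theta v|_2^2}{N-1}.
\]
The distance $d(v)$ from $v$ to $\mathcal{Y}$ satisfies $d(v)^2=\|v\|^2-M(v)$. Hence $c_{BE}$ is the largest $\lambda$ for which
\[
F_\lambda(v):=\|v\|^2-Q(v)-\lambda d(v)^2=(1-\lambda)\|v\|^2+\lambda M(v)-Q(v)
\]
is nonnegative on $H^1(\cC)$. The inequality $Q(v)\leq\|v\|^2$ still holds for $h=0$, by \cite{DEL2016} if $\ve>0$ and by \cite{A1976,T1976} if $\ve=0$. Since $Q$ does not depend on $h$, this gives
\begin{equation}\label{del}
\|v\|^2-Q(v)\geq h\Theta(v).
\end{equation}
We shall also use the following consequence of convexity:
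\begin{equation}\label{elem}
(X^{q/2}+Y^{q/2})^{2/q}\leq X+(2^{2/q}-1)Y\quad\text{for }0\leq Y\leq X.
\end{equation}

The next facts are taken from \cite[Propositions~3.1 and 4.1, their proofs, and Section~5]{WW2024}. They rest on Taylor expansions and test functions, and are valid also for $a=b$.

\begin{proposition}\label{known}
Let $P$ be admissible. Then $0<c_{BE}\leq\lambda_*$ and $c_{BE}<2-2^{2/q}$. If $s\geq2$, then $c_{BE}<\lambda_*$. If $0<d(v_j)=o(\|v_j\|)$, then $\liminf(\|v_j\|^2-Q(v_j))/d(v_j)^2\geq\lambda_*$.
\end{proposition}

In order to include the limit $m\to0$ when $N=2$, we write $v=\Psi u$ with $u=1+mf$. Let $d\sigma=Z^{-1}\rho^{2m+2}dt\,d\theta$, where $Z=\int_\bbr\rho^{2m+2}dt$, and set
\begin{gather*}
\cE(f)=\frac{\|\Psi f\|^2}{Z}=\frac1Z\int_\cC\rho^{2m}(f_t^2+\kappa|\nabla_\theta f|^2)+m(m+1)\int f^2d\sigma,\\
I(f)=\int|1+mf|^qd\sigma,\qquad\cN(f)=\frac{I(f)^{2/q}-1}{m}.
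\end{gather*}
Since $\|\Psi\|^2=m(m+1)Z$, for admissible $P$ we have
\begin{equation}\label{D}
\cD(f):=\frac{\cE(f)}{m+1}+2\int fd\sigma-\cN(f)=\frac{\|v\|^2-Q(v)}{m\|\Psi\|^2}\geq0.
\end{equation}
For $\int fd\sigma=0$ we put
\[
\cF(f)=\cD(f)-\frac{\lambda_1}{m+1}\cE(f)=\frac{m+2}{\mu}\cE(f)-\cN(f).
\]
On $\{\|mf\|_\infty<1\}$, the quantities $u^p$, $I$ and $\cN$ are analytic in $(m,f)$, also across $m=0$, where $u^p=e^{2f}$ and $\cN=\log\int e^{2f}d\sigma$. At $P=0$, the map $(t,\theta)\mapsto(\rho\theta,z)$ carries $\sigma$ to the uniform probability measure on $\bbs^N$. For $N=2$ and $P=0$, the inequality $\cD\geq0$ is Onofri's inequality \cite{O1982}. Equality holds in it exactly for $f=const-\log(1-e\cdot(\rho\theta,z))$ with $e\in\bbr^3$, $|e|<1$.

Let $\cL=\rho^{-2}\Psi^{-1}L\Psi$ be the self-adjoint operator of the form $\cE$ in $L^2(\sigma)$. By \cite[Section~3]{WW2024}, its eigenvalues on spherical harmonics of degree $i$ are
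\begin{equation}\label{spec}
(\nu_i+j)(\nu_i+j+1),\quad j=0,1,2,\dots,\qquad\nu_i=\sqrt{m^2+\kappa i(i+N-2)}.
\end{equation}
For $i=0$ and $j=0,1,2$ the eigenfunctions are $1$, $z$ and $z^2-\frac{1}{2m+3}$. For $(i,j)=(1,0)$ the eigenvalue is $\mu$, with eigenfunctions $\rho^s\theta_l$, $1\leq l\leq N$.

If $\Psi$ is a point of $\mathcal{Y}$ nearest to $v=\Psi(1+mf)$, then $f\perp1,z$ in $L^2(\sigma)$ and
\begin{equation}\label{FF}
d(v)^2=\frac{m}{m+1}\|\Psi\|^2\cE(f),\qquad F_{\lambda_1}(v)=m\|\Psi\|^2\cF(f).
\end{equation}
Conversely, for fixed $P$, if $f\perp1,z$ and $\cE(f)$ is small, then $\Psi$ is the nearest point. Indeed, $\tau\mapsto\langle v,\Psi_\tau\rangle$ is critical at $0$ and is $C^2$-close to $\langle\Psi,\Psi_\tau\rangle$, which decays at infinity and has a unique, nondegenerate maximum at $0$.

\section{Reduction near the extremal functions}
In this section, $P_*$ is either $0$ or an admissible point with $s<2$, and $P$ is close to $P_*$. Let $\phi$ be the positive multiple of $\rho^s\theta_1$ with $\int\phi^2d\sigma=1$. Let $\Pi$ be the orthogonal projection of $L^2(\sigma)$ onto the complement of $1,z,\rho^s\theta_1,\dots,\rho^s\theta_N$. By \eqref{spec},
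\begin{equation}\label{gap}
\cL\geq\mu+c\quad\text{on the range of }\Pi.
\end{equation}

\begin{lemma}\label{resolvent}
The operator $K=\cL^{-1}\Pi$ extends to an analytic function of $P$ near $P_*$, with values in the bounded operators on $L^\infty(\cC)$. Moreover, $1-\mu K$ is invertible there.
\end{lemma}
\begin{proof}
Clearly $\Pi$ is analytic. On functions of $t$ alone,
\[
\cL^{-1}g(t)=\frac{1}{2m}\int_\bbr\Big(\frac{e^{-|t-t'|}\cosh t}{\cosh t'}\Big)^m\rho(t')^2g(t')dt'.
\]
The bracket lies between $\frac12e^{-2|t'|}$ and $1$, so $m\cL^{-1}$ is holomorphic for $\operatorname{Re}m>-1$. At $m=0$ it maps $g$ to $\int gd\sigma$, which vanishes on the range of $\Pi$. Thus $K$ has no pole at $m=0$.

On functions with zero spherical means we use
\[
L^{-1}g(t)=\int_\bbr\int_0^\infty(4\pi\kappa\tau)^{-\frac12}e^{-\frac{m^2\tau}{\kappa}-\frac{\kappa(t-t')^2}{4\tau}}e^{\tau\Delta_\theta}g(t')\,d\tau dt'
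\]
and $\|e^{\tau\Delta_\theta}g(t')\|_\infty\leq Ce^{-(N-1)\tau}\|g(t')\|_\infty$. For complex $P$ near $P_*$, the inner integral is bounded by $Ce^{-\nu'|t-t'|}\|g(t')\|_\infty$ with $\nu'$ close to $\nu$. Since $|\Psi(t')/\Psi(t)|\leq e^{|m||t-t'|}$, the kernel of $\cL^{-1}$ is holomorphic and bounded by $Ce^{-|t-t'|/2}\rho(t')^2$. This proves analyticity.

At $P_*$, the operator $K$ is compact. If $m>0$, the image of the unit ball is locally equicontinuous by elliptic estimates, and it has uniform limits as $t\to\pm\infty$ by the two formulas above. If $m=0$, then $K=(-\Delta_{\bbs^2})^{-1}\Pi$, because bounded solutions extend across the poles. Finally, $1-\mu K$ is injective by \eqref{gap}, and hence invertible.
\end{proof}

\begin{proposition}\label{reduction}
There are analytic functions $\eta(\xi,P)\in L^\infty(\cC)$ and $\cR(\xi,P)\in\bbr$, defined near $(0,P_*)$, with $\cR$ even in $\xi$ and $\eta=\Pi\eta=O(\xi^2)$, such that the following holds for admissible $P$ near $P_*$.
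\begin{enumerate}
\item[$(a)$] $\cR(\xi,P)=\cF(\xi\phi+\eta(\xi,P))=\frac{m+2}{6}J(P)\xi^4+O(\xi^6)$, where, with $g=\phi^2-1$,
\begin{equation}\label{J}
J=4(m+1)-(2-m)\int g^2d\sigma-6\mu\int g\,(\cL-\mu)^{-1}g\,d\sigma.
\end{equation}
\item[$(b)$] There are $\delta,c,C>0$, independent of $P$, such that for $f=\xi\phi+\tilde\eta$ with $\Pi\tilde\eta=\tilde\eta$ and $\cE(f)\leq\delta$,
\[
c\,\cE(\tilde\eta-\eta(\xi,P))\leq\cF(f)-\cR(\xi,P)\leq C\sup\{|\cF'(f)\psi|^2\mid\Pi\psi=\psi,\ \cE(\psi)=1\}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
The function $f=\xi\phi+\eta$ is critical for $\cF$ in the directions of the range of $\Pi$ if
\begin{equation}\label{LS}
\eta=\frac{\mu}{m+2}I(f)^{-\frac{1}{m+1}}K(u^p),\qquad u=1+mf.
\end{equation}
Since $mp=m+2$, the linearization of \eqref{LS} in $\eta$ at $f=0$ is $1-\mu K$. Lemma~\ref{resolvent} and the implicit function theorem give an analytic solution $\eta=\xi^2\mu(\cL-\mu)^{-1}g+O(\xi^3)$. Testing \eqref{LS} with $\cL\eta$, we find $\cE(\eta)=O(\xi^2)$ and
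\[
\cF(f)=(m+2)\xi^2+I(f)^{-\frac1{m+1}}\int u^p\eta\,d\sigma-\cN(f).
\]
The right side is analytic, and we take it as the definition of $\cR$. It is even by the symmetry $\theta_1\mapsto-\theta_1$. For $\int fd\sigma=0$, with all integrals taken against $\sigma$,
\[
\frac{\cN(f)}{m+2}=\int f^2+\frac23\int f^3+\frac{2-m}{6}\int f^4-\frac{m+2}{2}\Big(\int f^2\Big)^2+O(\|f\|_\infty^5).
\]
Inserting the expansion of $\eta$ and using $\int\phi^4=1+\int g^2$, we obtain $(a)$.

For $(b)$, it suffices to show that $\cF''(f)[\psi,\psi]\geq c$ when $\Pi\psi=\psi$, $\cE(\psi)=1$, $\int fd\sigma=0$ and $r=\cE(f)^{1/2}>0$ is small. Since $I(f)\geq1$ by Jensen's inequality,
\[
\cN''(f)[\psi,\psi]\leq2(m+2)\int|u|^{q-2}\psi^2d\sigma.
\]
Put $Y=|f|/r+|\psi|$ and $\alpha=\min\{1,q-2\}$. Then
\[
(|u|^{q-2}-1)\psi^2\leq r^\alpha(1+mY)^{q-2}Y^2\leq r^\alpha(1+2mY)^q.
\]
The second inequality is Bernoulli's inequality $(1+m\widetilde Y)^{q/2}\geq\widetilde Y$ for $\widetilde Y=Y/(1+mY)$. We have $\cE(Y)\leq4$, and $\int Yd\sigma\leq2$ by \eqref{spec}. So \eqref{D} gives $I(2Y)\leq(1+Cm)^{q/2}\leq C$. Therefore
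\[
\cF''(f)[\psi,\psi]\geq2(m+2)\Big(\frac1\mu-\int\psi^2d\sigma-Cr^\alpha\Big),
\]
and \eqref{gap} completes the proof.
\end{proof}

\section{Energy estimates of $c_{BE}$}
We begin with the local level $\lambda_1$.

\begin{proposition}\label{Jneg}
Let $P$ be admissible with $s<2$. If $J<0$, then $c_{BE}<\lambda_1$. Moreover, $J\leq4(m+1)-\Sigma$ if $p\geq2$.
\end{proposition}
\begin{proof}
The first claim follows from Proposition~\ref{reduction}$(a)$ and \eqref{FF}. For the second, write $g=g_0+g_2$ with
\[
g_0=\frac{\rho^{2s}}{\int\rho^{2s}d\sigma}-1,\qquad g_2=(1+g_0)(N\theta_1^2-1).
\]
These functions have degrees $0$ and $2$, so their contributions to \eqref{J} add up. Under $\sigma$, $z^2$ has mean $\frac{1}{2m+3}$ and variance $\frac{4(m+1)}{(2m+3)^2(2m+5)}$. Under $(1+g_0)\sigma$, it has mean $\frac{1}{2\nu+3}$. Hence the component of $g_0$ along $z^2-\frac1{2m+3}$, whose eigenvalue is $\mu_0$, has squared norm $c_0$. It follows that
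\[
\int g_0^2d\sigma\geq c_0,\quad\int g_0(\cL-\mu)^{-1}g_0\,d\sigma\geq\frac{c_0}{\mu_0-\mu},\quad\int g_2^2d\sigma\geq\frac{2(N-1)}{N+2}(1+c_0).
\]
With $\beta=m+2s$, we have $-(\rho^\beta)''+\beta^2\rho^\beta=\beta(\beta+1)\rho^{\beta+2}$ and $\int_\bbr\rho^{2\beta}=(1+\frac1{2\beta})\int_\bbr\rho^{2\beta+2}$. These identities give $\cE(g_2)=\mu_2\int g_2^2d\sigma$. By the Cauchy-Schwarz inequality, $\int g_2(\cL-\mu)^{-1}g_2\,d\sigma\geq(\mu_2-\mu)^{-1}\int g_2^2d\sigma$. Since $2-m\geq0$, the claim follows.
\end{proof}

Next we consider the third level, which was introduced in \cite{CGK}. Part $(a)$ below is contained in that paper for $N\geq4$.

\begin{proposition}\label{third}
Let $N\geq3$ and $0<a=b<a_c$, and put $\lambda_\infty=1-\kappa^{-\frac{N-1}{N}}$.
\begin{enumerate}
\item[$(a)$] If $N\geq4$, then $\lambda_*\leq\lambda_\infty$. If $N=3$, then $\lambda_\infty<\lambda_1$.
\item[$(b)$] If $N=3$, then $c_{BE}<\lambda_\infty$.
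\end{enumerate}
\end{proposition}
\begin{proof}
$(a)$ The function $-\log(1-\lambda_1)$ vanishes at $\kappa=1$. Its derivative in $\log\kappa$ is $(1-\frac{m^2}{\nu^2})\frac{2\nu+1}{2\nu+2}$, which is increasing. For $N=3$ the derivative starts at $\frac{32}{45}>\frac23$, so $\lambda_1>\lambda_\infty$. For $N\geq4$, by convexity and because $\lambda_*$ is constant for $s\geq2$, we only need to check $s=2$. There $\kappa=\frac{2N}{N-1}$ and $(1-\lambda_1)^{-1}=\frac{N+4}{N}\leq2\leq\kappa^{\frac{N-1}{N}}$.

$(b)$ Write $\lambda=\lambda_\infty=1-\gamma^{4/3}$, where $\gamma=1-2a\in(0,1)$. Since $c_{BE}\leq\frac47$, we may assume $\lambda\leq\frac45$. In this proof only, we undo the scaling of $t$. Then
\[
\|v\|^2=\int_\cC v_t^2+|\nabla_\theta v|^2+\frac{\gamma^2}{4}v^2,\qquad\Psi=(\cosh\gamma t)^{-\frac12},\qquad\|\Psi\|^2=\frac{3\pi\gamma}{8}.
\]
Let $\|\cdot\|_0$ and $Q_0$ correspond to $\gamma=1$. Since $Q=\gamma^{4/3}Q_0$,
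\[
\frac{F_\lambda(v)}{1-\lambda}=\|v\|_0^2-Q_0(v)-\frac{1-\gamma^2}{4}|v|_2^2+\frac{\lambda}{1-\lambda}M(v).
\]
For $0<x<1$, the function $\Gamma_x=(2\cosh t-2x\theta_1)^{-1/2}$ is a Sobolev extremal. As $x\to1$, it converges in $L^2(\cC)$, by dominated convergence, to $\Gamma_1=\sum_{i\geq0}e^{-(i+\frac12)|t|}P_i(\theta_1)$, where the $P_i$ are the Legendre polynomials. The terms with $i\geq1$ contribute $\sum_{i\geq1}\frac{2}{(2i+1)^2}=2(\frac{\pi^2}{8}-1)$ to $|\Gamma_1|_2^2$.

Let $y\in H^1(\bbr)$ and $\psi=y-e^{-|t|/2}$. Since $Q_0$ is convex and $Q_0'(\Gamma_x)\psi=2\langle\Gamma_x,\psi\rangle_0$,
\[
\|\Gamma_x+\psi\|_0^2-Q_0(\Gamma_x+\psi)\leq\|\psi\|_0^2=\|y\|_0^2-2y(0)+1.
\]
The functional $M$ is continuous in $L^2(\cC)$ and depends only on spherical means. Hence
\begin{equation}\label{mass}
\limsup_{x\to1}\frac{F_\lambda(\Gamma_x+\psi)}{1-\lambda}\leq\|y\|^2-2y(0)+1+\frac{\lambda M(y)}{1-\lambda}-\frac{1-\gamma^2}{2}\Big(\frac{\pi^2}{8}-1\Big).
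\end{equation}
The function $y_0=\gamma^{-1}e^{-\gamma|t|/2}$ satisfies $\langle y_0,y\rangle=y(0)$ for all $y$. We choose $y=y_0-\lambda\Psi/\|\Psi\|^2$. Then $\|y\|^2-2y(0)=\lambda^2/\|\Psi\|^2-1/\gamma$, and
\[
\langle y,\Psi_\tau\rangle=\Psi(\tau)(1-\lambda\Xi),\qquad\Xi=\frac2\pi\int_{-1}^1\frac{\sqrt{1-z^2}\,dz}{\sqrt{1-z\tanh\gamma\tau}}.
\]
As a function of $\tanh\gamma\tau$, $\Xi$ is even and convex, so $1\leq\Xi\leq\frac{8\sqrt2}{3\pi}<\frac54$. Thus $0\leq\langle y,\Psi_\tau\rangle\leq1-\lambda$ and $M(y)=(1-\lambda)^2/\|\Psi\|^2$. The right side of \eqref{mass} therefore equals
\[
\frac{1-\gamma}{\gamma}\bigg[\frac{8}{3\pi}\cdot\frac{1-\gamma^{4/3}}{1-\gamma}-1-\frac{\gamma(1+\gamma)}{2}\Big(\frac{\pi^2}{8}-1\Big)\bigg].
\]
We have $\frac{8}{3\pi}<\frac{17}{20}$, $\frac{\pi^2}{8}-1>\frac15$ and
\[
\frac{1-\gamma^{4/3}}{1-\gamma}=1+\frac{\gamma}{1+\gamma^{1/3}+\gamma^{2/3}}\leq1+\frac{\gamma^{2/3}}{3}\leq\frac{10+2\gamma}{9}.
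\]
So the bracket is less than $-\frac1{20}+\frac{\gamma(1-\gamma)}{10}<0$, and $F_\lambda$ takes negative values.
\end{proof}

Consequently, $\lambda_*$ is the only obstruction to compactness, for all admissible pairs.

\begin{proposition}\label{compact}
If $P$ is admissible and $c_{BE}<\lambda_*$, then \eqref{cbe} has a minimizer.
\end{proposition}
\begin{proof}
Let $\lambda=c_{BE}$ and let $\{v_j\}$ be a minimizing sequence with $\|v_j\|=1$. Then $F_\lambda(v_j)\to0$.

Suppose first that every sequence of translates of $v_j$ tends weakly to zero. Then $M(v_j)\to0$, so $Q(v_j)\to1-\lambda>0$. By Lions' lemma (cf. \cite[Lemma~4.1]{CW2001}), $|v_j|_r\to0$ for all subcritical $r>2$. This forces $a=b$. The functions $\tilde v_j=(|v_j|-1)_+$ satisfy $|\tilde v_j|_2\to0$ and $Q(\tilde v_j)\to1-\lambda$. The Sobolev inequality, applied to $\tilde v_j(\gamma t,\theta)$, gives
\[
Q(\tilde v_j)\leq\kappa^{-\frac{N-1}{N}}\big(\|\tilde v_j\|^2+(\kappa-1)m^2|\tilde v_j|_2^2\big).
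\]
Hence $\lambda\geq\lambda_\infty$, which contradicts Proposition~\ref{third}.

We may therefore assume $v_j\rightharpoonup v\neq0$. Put $r_j=v_j-v$. By weak convergence and the Brezis-Lieb lemma, $\|\cdot\|^2$ and $Q^{q/2}$ split into the contributions of $v$ and $r_j$, up to $o(1)$. Moreover, $M(v_j)\geq\max\{M(v),M(r_j)\}+o(1)$, since either $M(r_j)\to0$ or the maximizing translations for $r_j$ go to infinity. Write $\{v,r_j\}=\{X_j,Y_j\}$ with $Q(Y_j)\leq Q(X_j)$. By \eqref{elem},
\[
F_\lambda(v_j)\geq F_\lambda(X_j)+(2-2^{2/q}-\lambda)\|Y_j\|^2+o(1).
\]
Since $F_\lambda(X_j)\geq0$, Proposition~\ref{known} gives $Y_j\to0$. Thus $Y_j=r_j$ for large $j$, and $v_j\to v$ strongly. As $\lambda<\lambda_*$, the same proposition shows that $v\notin\mathcal{Y}$. So $v$ is a minimizer.
\end{proof}

\section{Expansion along translated bubbles}
For $w\geq0$, let $x=\sqrt{w/(1+w)}$ and
\[
U_w=(\sqrt{1+w}\cosh t-\sqrt w\,\theta_1)^{-m}=(1+w)^{-\frac m2}\Psi(1-x\rho\theta_1)^{-m}.
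\]
For $N\geq3$ and $P=0$, these are all the Sobolev extremals, up to multiples, rotations and translations in $t$. Define $f_w$ by requiring that $\Psi(1+mf_w)$ be a multiple of $U_w$ and that $\int f_wd\sigma=0$. Put
\begin{equation}\label{A}
\mathcal{A}(w,P)=\frac{\cF(f_w)}{1+\frac{m}{m+1}\cE(f_w)}=\frac1m\bigg[1-\frac{Q(U_w)}{\|U_w\|^2}-\lambda_1\Big(1-\frac{\langle U_w,\Psi\rangle^2}{\|U_w\|^2\|\Psi\|^2}\Big)\bigg].
\end{equation}
The first expression shows that $\mathcal{A}$ is analytic near $[0,\infty)\times\{0\}$. This includes $N=2$, where $f_w=const-\log(1-x\rho\theta_1)$ at $m=0$. Since $\mathcal{A}(w,0)=0$, we can write
\[
\mathcal{A}(w,P)=\ve G(w)+hH(w)+O(|P|^2),\qquad G(0)=H(0)=0.
\]

For $0<\alpha<\beta$, let $B_{\alpha,\beta}$ be a random variable on $(0,1)$ with density proportional to $y^{\alpha-1}(1-y)^{\beta-\alpha-1}$, and let $B_{\alpha,\alpha}=1$. Its moments are $(\alpha)_j/(\beta)_j$. Factors in a product are taken to be independent, so $B_{\alpha,\beta}B_{\beta,\beta'}$ has the law of $B_{\alpha,\beta'}$.

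\begin{lemma}\label{GH}
Let $N\geq2$, $m=a_c$ and $\psi_w(y)=(1+wy)^{-m-1}$. Put $Y_1=B_{2,m+2}$ and $Y_2=B_{m+2,m+\frac52}B_{m+3,2m+3}$. Then
\[
G'(w)=-\frac1N\int_0^1\psi_w'(y)\,y(1-y)^mdy,\qquad H'(w)=\frac{2}{N^2}\big(\bbe\psi_w(Y_1)-\bbe\psi_w(Y_2)\big).
\]
\end{lemma}
\begin{proof}
First let $N\geq3$. Since $U_w$ is critical for the Sobolev quotient, we may keep it fixed when differentiating \eqref{A} at $P=0$. In $\bbr^N$, $U_w$ corresponds to a dilation of $2^m(1+|X-\sqrt we_1|^2)^{-m}$, so $\|U_w\|=\|\Psi\|$. For $0<\beta<N<2\alpha+\beta$,
\begin{equation}\label{riesz}
\int_{\bbr^N}\frac{|X|^{-\beta}dX}{(1+|X-\sqrt we_1|^2)^{\alpha}}=C_{\alpha,\beta}\,\bbe\big(1+wB_{\frac\beta2,\frac N2}\big)^{-\alpha+\frac{N-\beta}{2}}.
\end{equation}
To see this, write the two factors as superpositions of $e^{-\tau_1|X|^2}$ and $e^{-\tau_2(1+|X-\sqrt we_1|^2)}$, integrate in $X$, and substitute $y=\tau_1/(\tau_1+\tau_2)$. In particular,
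\[
\ell(w):=\frac{|U_w|_2^2}{|\Psi|_2^2}=\bbe(1+wB_{1,m+1})^{-m},\qquad\frac{|U_w|_r^r}{|\Psi|_r^r}={}_2F_1\Big(\frac{N-mr}{2},\frac{mr}{2};\frac N2;-w\Big)
\]
for $2\leq r\leq N/m$. Thus $-\ell'=\frac{m}{m+1}\bbe\psi_w(Y_1)$. The $r$-derivative of the second ratio at $r=N/m$ is $\frac m2\log(1+w)$.

Stationarity under dilations of $t$ gives $|\partial_tU_w|_2^2=\|\Psi\|^2/N$ for all $w$. Hence $m^2|\Psi|_2^2=\frac{N-1}{N}\|\Psi\|^2$ and $\Theta(U_w)=\frac{1-\ell}{N}\|\Psi\|^2$. We also have $\partial_\ve\|v\|^2=\Theta(v)+m|v|_2^2$, $\partial_h\|v\|^2=\Theta(v)$ and $\partial_\ve q=-m^{-2}$. Moreover,
\begin{equation}\label{lprime}
\lambda_1=(\lambda'+O(|P|))h,\qquad\lambda'=\frac{2m+3}{2(m+1)^2(m+2)}.
\end{equation}
Using $G(0)=0$, we obtain
\begin{align}
mG&=\frac{\Theta(U_w)+m|U_w|_2^2-m|\Psi|_2^2}{\|\Psi\|^2}+\frac{\log(1+w)}{N}=\frac{\log(1+w)}{N}-\frac{1-\ell}{2m},\notag\\
mH&=\frac{\Theta(U_w)}{\|\Psi\|^2}-\lambda'(1-\varphi^2),\qquad\varphi:=\frac{\langle U_w,\Psi\rangle}{\|\Psi\|^2}.\label{H}
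\end{align}
Since $\frac1{1+w}=\bbe\psi_w(B_{1,m+1})$, it follows that
\begin{equation}\label{Gp}
G'=\frac{1}{Nm}\big(\bbe\psi_w(B_{1,m+1})-\bbe\psi_w(Y_1)\big).
\end{equation}
The two densities differ by $m(y(1-y)^m)'$, which gives the formula for $G'$.

Expanding $\varphi=(1+w)^{-m/2}\int(1-x\rho\theta_1)^{-m}d\sigma$ in $x$ and applying Pfaff's transformation, we get
\[
\varphi=(1+w)^{-\frac m2}{}_2F_1\big(\tfrac m2,\tfrac{m+1}{2};m+\tfrac32;x^2\big)={}_2F_1\big(\tfrac m2,\tfrac m2+1;m+\tfrac32;-w\big).
\]
By Clausen's formula (see \cite{AAR}), $\varphi^2={}_3F_2(m,m+1,m+2;m+\frac32,2m+2;-w)$. Hence $-(\varphi^2)'=\frac{m(m+2)}{2m+3}\bbe\psi_w(Y_2)$, and the formula for $H'$ follows from \eqref{H}.

It remains to treat $N=2$. The Taylor coefficients in $x$ of the first expression in \eqref{A} are built from the moments
\[
\int\rho^{2i}\theta_1^{2j}d\sigma=\frac{(m+1)_i(\frac12)_j}{(m+\frac32)_i(\frac N2)_j}.
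\]
They are rational functions of $(m,\kappa,N)$ which are regular at $(0,1,2)$. So the Taylor coefficients of $G'$ and $H'$ at $w=0$ are rational functions of $N$, regular at $N=2$. The same is true of the asserted formulas. The two agree for all integers $N\geq3$, hence also for $N=2$. Analyticity in $w$ completes the proof.
\end{proof}

\begin{proposition}\label{sign}
Put $\vartheta_2=\frac52$ and $\vartheta_3=\frac{96}{17}$.
\begin{enumerate}
\item[$(a)$] For $N\geq2$, $G>0$ on $(0,\infty)$ and $G=cw^2+O(w^3)$ with $c>0$.
\item[$(b)$] For $N\geq4$, $H'>0$ on $(0,\infty)$ and $H=cw^2+O(w^3)$ with $c>0$.
\item[$(c)$] For $N=2,3$, $G+\vartheta_NH>0$ on $(0,\infty)$ and $G+\vartheta_NH=cw^3+O(w^4)$ with $c>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part $(a)$ is immediate from Lemma~\ref{GH}. For the rest, we use the cut criterion of Karlin and Novikoff \cite{KN1963}. Suppose that a nonzero signed measure on $[0,1]$ annihilates affine functions, is nonpositive on an open interval, and is nonnegative elsewhere. Then it gives a nonnegative integral to every continuous convex function, and a positive one to every strictly convex function. This is seen by subtracting the chord over that interval.

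Write $X\succ Y$ if $\bbe\psi(X)\geq\bbe\psi(Y)$ for all convex $\psi$. If $\alpha<\alpha'$ and $\alpha/\beta=\alpha'/\beta'<1$, the ratio of the two beta densities is unimodal, so $B_{\alpha,\beta}\succ B_{\alpha',\beta'}$. For $m=a_c>0$ we deduce that
\begin{equation}\label{order}
B_{\alpha,\beta}\succ Y_2\quad\text{if }\alpha\leq2\text{ and }\frac\alpha\beta=\bbe Y_2=\frac{(m+2)(m+3)}{(m+\frac52)(2m+3)}.
\end{equation}
Indeed, write $B_{\alpha,\beta}=B_{\alpha,\tilde\alpha}B_{\tilde\alpha,\beta}$ with $\tilde\alpha=\alpha\frac{m+5/2}{m+2}<3$. Each factor has the same mean as the corresponding factor of $Y_2$ and a smaller first parameter. The relation $\succ$ is preserved under independent products.

$(b)$ The inequality $\bbe Y_2>\bbe Y_1=\frac{2}{m+2}$ is equivalent to $m^3+3m^2>3$, which holds for $m\geq1$. This gives $H''(0)>0$, and clearly $H'(0)=0$. With $\beta=2/\bbe Y_2<m+2$, we have $Y_1=B_{2,\beta}B_{\beta,m+2}<B_{2,\beta}$. For $w>0$, $\psi_w$ is strictly decreasing and convex, so \eqref{order} yields $H'(w)>0$.

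$(c)$ Let $N=3$. By \eqref{Gp} and Lemma~\ref{GH},
\[
3(17G+96H)'=T(\psi_w),\qquad T(\psi)=17\bbe\psi(B_{1,\frac32})+15\bbe\psi(B_{2,\frac52})-32\bbe\psi(Y_2).
\]
The three means are $\frac23$, $\frac45$ and $\frac{35}{48}$, so $T$ annihilates affine functions. By \eqref{order}, replacing $Y_2$ with $B_{\frac{35}{26},\frac{48}{26}}$ does not increase $T$ on convex functions. After this replacement, $T$ has a density
\[
(1-y)^{-\frac12}\big(c_1+c_2y-c_3y^{\frac{9}{26}}\big),\qquad c_1,c_2,c_3>0.
\]
The second factor is convex, so the cut criterion applies. Thus $T$ is positive on strictly convex functions.

Let $N=2$. Then
\[
2(2G+5H)'=T(\psi_w),\qquad T(\psi)=\int_0^1\Big(2-\frac{15y}{4\sqrt{1-y}}\Big)\psi(y)dy+3\psi(1).
\]
Again $T$ annihilates affine functions. The density is decreasing, so the cut criterion applies directly. In both cases, taking $\psi=\psi_w$ and $\psi=y^2$ proves $(c)$.
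\end{proof}

We now transfer this information to the reduced function of Proposition~\ref{reduction} at $P_*=0$.

\begin{proposition}\label{local}
The following holds for all sufficiently small admissible $P$ and all sufficiently small $\xi\neq0$, the bounds being independent of each other.
\begin{enumerate}
\item[$(a)$] If $N\geq4$, then $\cR(\xi,P)>0$.
\item[$(b)$] If $N=2,3$, there is an analytic function $h_\sharp(\ve)=\vartheta_N\ve+O(\ve^2)$ such that $J(P)<0$ for $h>h_\sharp(\ve)$, and $\cR(\xi,P)>0$ for $h\leq h_\sharp(\ve)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By symmetry, $f_w=\xi(x,P)\phi+\Pi f_w$. The function $\xi(x,P)$ is analytic, it is odd in $x$, and $\partial_x\xi(0,0)>0$. Also $\cE(f_w)=O(x^2)$. With $V=\cosh t-x\theta_1$, a direct computation gives
\[
\tfrac1mL(V^{-m})=(m+1)\big[1-x^2-(\kappa-1)x^2(1-\theta_1^2)\big]V^{-m-2}+hx\theta_1V^{-m-1}.
\]
We test this with $\Psi\psi$, where $\Pi\psi=\psi$ and $\cE(\psi)=1$. We have $\int|\psi|d\sigma\leq C$, and $|\int_\cC\rho^{2m+1}\theta_1\psi|\leq C$ by Poincar\'e's inequality on $\bbs^{N-1}$. So, for small $x$, the terms containing $\kappa-1$ and $h$ contribute $O(|P|)$. Furthermore,
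\[
\int(1-x\rho\theta_1)^{-2m-2}d\sigma=(1-x^2)^{-m-1}+O(|P|),
\]
because at $P=0$ the integrand is $(1-x^2)^{-m-1}$ times the Jacobian of a conformal map of $\bbs^N$. Together these give
\[
\frac{\cE(f_w,\psi)}{m+1}=I(f_w)^{-\frac1{m+1}}\int(1+mf_w)^p\psi\,d\sigma+O(|P|),
\]
that is, $\cD'(f_w)\psi=O(|P|)$. Hence also $\cF'(f_w)\psi=O(|P|)$. By Proposition~\ref{reduction}$(b)$,
\[
\cR(\xi(x,P),P)=\cF(f_w)+O(|P|^2)=k(w)\big(\ve G(w)+hH(w)\big)+O(|P|^2)
\]
for admissible $P$, where $k$ is analytic and $k(0)=1$.

Write $\cR(\xi,P)=\xi^4\cJ(\xi^2,P)$, with $\cJ$ analytic and $\cJ(0,P)=\frac{m+2}{6}J(P)$. The last formula shows that $\cJ(y,0)=0$ for all small $y$, and that
\[
\nabla_P\cJ(y,0)=y^{-2}k(w)\big(G(w),H(w)\big),
\]
where $w=w(y)$ is analytic with $w(0)=0$ and $w'(0)>0$. If $N\geq4$, both components are positive at $y=0$ by Proposition~\ref{sign}, and $(a)$ follows.

If $N=2,3$, then $\partial_\ve\cJ(0,0)=-\vartheta_N\partial_h\cJ(0,0)>0$. So $\cJ$ decreases in $h$, and $\{J=0\}$ is an analytic curve $h=h_\sharp(\ve)$ of slope $\vartheta_N$. The analytic function $\cJ(y,\ve,h_\sharp(\ve))$ vanishes for $y=0$ and for $\ve=0$. Its mixed derivative at the origin is positive by Proposition~\ref{sign}$(c)$. Hence it equals $y\ve(c+o(1))$ with $c>0$. Since $0<h\leq h_\sharp(\ve)$ forces $\ve>0$, $(b)$ follows.
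\end{proof}

\section{Proof of main results}
The last ingredient shows that only functions close to $\mathcal{Y}$ can compete with $\lambda_1$. Every quantity attached to $v_j$ is computed with the parameters $P_j$, and the index $0$ refers to $P=0$.

\begin{proposition}\label{global}
Let $P_j\to0$ be admissible. If $N=2,3$, assume also that $h_j\leq(\vartheta_N+o(1))\ve_j$. If $v_j\neq0$ and $F_{\lambda_1}(v_j)\leq0$, then $d(v_j)^2=o(m_j)\|v_j\|^2$.
\end{proposition}
\begin{proof}
It suffices to prove this along a subsequence. For $N=2,3$ we may assume $h_j/\ve_j\to\vartheta\in[0,\vartheta_N]$. By Proposition~\ref{sign},
\begin{equation}\label{pos}
G(w)+\vartheta H(w)>0\quad\text{for all }w>0.
\end{equation}
The case $N=2$ is treated in the appendix, so let $N\geq3$ and $\|v_j\|=1$. Then $Q(v_j)\geq1-\lambda_1\to1$. H\"older's inequality between $L^2$ and $L^{\frac{2N}{N-2}}$ shows that $Q_0(v_j)\to1$, and clearly $\|v_j\|_0\to1$. By \cite{BE1991}, after translations, rotations and changes of sign,
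\[
\big\|v_j-U_{w_j}/\|U_{w_j}\|_0\big\|_0\to0
\]
for some $w_j\geq0$, where $U_w$ is taken at $P=0$. In particular $d(v_j)^2\leq1-\varphi(w_j)^2+o(1)$. We must show that $w_j\to0$.

If $N\geq4$, then \eqref{del}, \eqref{lprime} and \eqref{H} give
\[
0\geq h_j^{-1}F_{\lambda_1}(v_j)\geq\Theta(v_j)-(\lambda'+o(1))d(v_j)^2\geq a_cH(w_j)+o(1).
\]
So $w_j\to0$ by Proposition~\ref{sign}$(b)$.

Let $N=3$. The hypothesis and the Sobolev inequality $Q_0(v_j)\leq\|v_j\|_0^2$ give
\begin{equation}\label{three}
h_j\lambda'\big(1-\varphi(w_j)^2+o(1)\big)\geq\log\frac{\|v_j\|^2}{Q(v_j)}\geq\log\frac{\|v_j\|^2}{\|v_j\|_0^2}+\log\frac{Q_0(v_j)}{Q(v_j)}.
\end{equation}
For fixed $r\in[2,6)$ and large $j$, H\"older's inequality gives
\begin{equation}\label{holder}
\log\frac{|v_j|_6}{|v_j|_{q_j}}\geq\frac{1/q_j-1/6}{1/r-1/6}\log\frac{|v_j|_6}{|v_j|_r},\qquad\frac1{q_j}-\frac16=\frac{\ve_j}{9+3\ve_j}.
\end{equation}
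All other contributions to \eqref{three} are $O(\ve_j)$. So the choice $r=2$ shows that $|v_j|_2\geq c$. Since $\ell(w)\to0$ as $w\to\infty$, we may assume $w_j\to w<\infty$. Then $v_j$ converges in $H^1(\cC)$ to a multiple of $U_w$.

Now insert \eqref{holder} into \eqref{three}, divide by $\ve_j$, let $j\to\infty$, and then let $r\to6$. The lower bound tends to the derivative of $\log(\|U_w\|^2/Q(U_w))$ at $P=0$ in the direction $(1,\vartheta)$, with $U_w$ held fixed. By \eqref{A}, we conclude that $G(w)+\vartheta H(w)\leq0$. Hence $w=0$ by \eqref{pos}.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm3}:} Combine Propositions~\ref{Jneg} and \ref{compact}.\hfill$\Box$

\vskip0.12in

\noindent\textbf{Proof of Theorems~\ref{thm1} and \ref{thm2}:} The proof has three steps.

{\bf Step.~1}\quad Let $P$ be admissible and small, with $h\leq h_\sharp(\ve)$ if $N=2,3$. We show that $F_{\lambda_1}>0$ outside $\mathcal{Y}$.

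If not, there are such $P_j\to0$ and $v_j\notin\mathcal{Y}$ with $F_{\lambda_1}(v_j)\leq0$. We apply Proposition~\ref{global} and \eqref{FF}. After a translation, a rotation and multiplication by a constant, $v_j=\Psi(1+m_jf_j)$ with
\[
f_j=\xi_j\phi+\Pi f_j\neq0,\qquad\cE(f_j)\to0,\qquad\cF(f_j)\leq0.
\]
If $\xi_j\neq0$, then $\cF(f_j)\geq\cR(\xi_j,P_j)>0$ by Propositions~\ref{reduction}$(b)$ and \ref{local}. If $\xi_j=0$, then $\cF(f_j)\geq c\,\cE(f_j)>0$. Both cases are impossible.

Since $c_{BE}\leq\lambda_1$, it follows that $c_{BE}=\lambda_1$ and that it is not attained. This proves Theorem~\ref{thm2}.

{\bf Step.~2}\quad Let $N=2,3$. We show that $c_{BE}<\lambda_*$ for all small $\ve$ and all $h>h_\sharp(\ve)$.

There is $h_0>0$ such that the claim holds for $h\leq h_0$, by Propositions~\ref{local}$(b)$ and \ref{Jneg}. It holds for $s\geq2$, that is, for $h\geq2m+3$, by Proposition~\ref{known}. It remains to consider $h_0\leq h<2m+3$.

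Let $N=3$. By Propositions~\ref{third} and \ref{known}, $c_{BE}<\lambda_*$ on the compact segment $\{0\}\times[h_0,5]$. This inequality says that $F_{\lambda_*}(v)<0$ for some $v$, which is an open condition on $P$. So it persists for small $\ve$.

Let $N=2$. At $m=0$ and for $1\leq s<2$, we have $c_0\geq\frac15$, $\mu=s(s+1)$ and $\mu_2=2s(2s+1)$. Bounding convex functions by their tangents at $s=1$, we get
\[
\Sigma\geq\frac15\Big(2+\frac{6\mu}{6-\mu}\Big)+\frac35\Big(4+\frac{4}{3s+1}\Big)\geq4+\frac{9}{10}(s-1).
\]
The function $\Sigma$ is continuous in $(m,s)\in[0,1]\times[1,2]$, with values in $(0,+\infty]$. So $\Sigma>4(m+1)$ for small $m$ and $h_0\leq h<2m+3$, and Proposition~\ref{Jneg} applies.

{\bf Step.~3}\quad We return to the parameters $a$ and $b$.

By Steps 1 and 2 and Proposition~\ref{compact}, for small $\ve$ a minimizer exists if and only if $h>h_\sharp(\ve)$. With $\beta=b-a$, this condition reads
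\[
a>a_\sharp(\beta):=a_c-\Big(a_c+\frac\ve2\Big)\Big(1+\frac{\ve+h_\sharp(\ve)}{N-1}\Big)^{-\frac12},\qquad\ve=\frac{N\beta}{1-\beta}.
\]
Inserting $h_\sharp(\ve)=\vartheta_N\ve+O(\ve^2)$ gives the expansions in Theorem~\ref{thm1}.\hfill$\Box$

\section{Appendix: The two-dimensional case}
We prove Proposition~\ref{global} for $N=2$, and mostly omit the index $j$. Here $m=\ve/2\to0$, $1\leq\kappa\leq1+Cm$ and $\lambda_1\leq Cm$. We write $d\sigma_0=\frac12\rho^2dt\,d\theta$ and $|\nabla f|^2=f_t^2+f_\theta^2$. The weight $\rho^{2m}$ in $\cE$ does not tend to $1$ uniformly. For this reason we apply Onofri's inequality to truncations of $f$, and average over the place of truncation.

{\bf Step.~1}\quad We reduce to $v\geq0$.

We may assume $Q(v_-)\leq Q(v_+)$. By \eqref{elem}, $(2-2^{2/q})\|v_-\|^2\leq\|v\|^2-Q(v)\leq\lambda_1d(v)^2$. Hence $d(v)\leq d(|v|)+2\|v_-\|\leq d(|v|)+o(d(v))$. It is therefore enough to prove the conclusion under the assumptions
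\begin{equation}\label{hyp}
v\geq0,\qquad\|v\|^2-Q(v)\leq(1+o(1))\lambda_1d(v)^2.
\end{equation}

{\bf Step.~2}\quad Let $\omega$ be the probability measure proportional to $v^q\,dt\,d\theta$, and translate $v$ so that $\omega(t>0)=\frac12$. We show that
\begin{equation}\label{tail}
\omega(|t|>R)\leq Ce^{-c\min\{R,1/m\}}\quad\text{for all }R>0.
\end{equation}

Normalize $Q(v)=1$, so that $\|v\|^2\leq1+Cm$. Let $e(R_1,R_2)$ be the part of $\|v\|^2$ which comes from $R_1<t<R_2$. The CKN inequality for the even reflections of $v$ gives $2e(-\infty,0)\geq1$ and $2e(R,\infty)\geq(2\omega(t>R))^{2/q}$. Thus
\[
e(0,R)\leq Cm-m\log\omega(t>R).
\]
Next, extend $v|_{(0,R)}$ by repeated reflections. Multiply the result by a cutoff which equals $1$ on $(0,R)$, has slope at most $m$, and vanishes outside $(-\frac1m,R+\frac1m)$. The CKN inequality for this function gives
\[
e(0,R)\geq c\min\{mR,1\}\,\omega(0<t<R)^{2/q}.
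\]
At a point $R$ with $\omega(t>R)=\frac14$, the two estimates force $R\leq C$. Beyond this point they give the bound \eqref{tail} for $t>R$. The other end is treated in the same way.

{\bf Step.~3}\quad We derive a truncated Onofri inequality.

Renormalize so that $v=\Psi u$ and $u=1+mf$ with $\int fd\sigma=0$. Write $\cE=\cE(f)$ and $I=I(f)$. By the Cauchy-Schwarz inequality, the circular means of $f$ satisfy
\begin{equation}\label{mean}
\Big|\int f(t,\theta)d\theta\Big|\leq Ce^{|t|/2}\sqrt{\cE}.
\end{equation}
In particular $|\int fd\sigma_0|=|\int f(d\sigma_0-d\sigma)|\leq Cm\sqrt\cE$. Let $f^R$ be equal to $f$ for $|t|\leq R$, and to its harmonic extension of finite energy for $|t|>R$. By Fourier series in $\theta$ and by \eqref{mean},
\[
\int_\cC|\nabla f^R|^2\leq\int_{|t|<R}|\nabla f|^2+\sum_\pm\int f_\theta(\pm R,\theta)^2d\theta,\qquad\Big|\int(f^R-f)d\sigma_0\Big|\leq Ce^{-R}\sqrt\cE.
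\]
For $\alpha>0$, put $\zeta_\alpha=q\log u-2\alpha f+\log\frac{d\sigma}{d\sigma_0}$. Let $\langle\cdot\rangle_R$ denote the $\omega$-average over $\{|t|<R\}$. The inequalities of Jensen and Onofri give
\begin{align*}
\log I+\log\omega(|t|<R)-\langle\zeta_\alpha\rangle_R&\leq\log\int e^{2\alpha f^R}d\sigma_0\\
&\leq\frac{\alpha^2}{2}\int_\cC|\nabla f^R|^2+2\alpha\int f^Rd\sigma_0.
\end{align*}
Fix a large $R_0$ and let $\chi(t)=\min\{1,(\rho(t)/\rho(R_0))^{2m}\}$. We average the last inequality over $R>R_0$ with the probability density $-\chi'(R)$, which is at most $2m\chi(R)$. Using \eqref{tail}, we obtain
\begin{equation}\label{cut}
\log I\leq\alpha^2\mathcal{B}+2\alpha\int fd\sigma_0+\sup_{R\geq R_0}\langle\zeta_\alpha\rangle_R+Cme^{-cR_0}(1+\alpha\sqrt\cE)+o(m),
\end{equation}
where $C$ and $c$ do not depend on $R_0$ or $\alpha$, and
\[
\mathcal{B}=\frac12\int_\cC\chi|\nabla f|^2+m\int_{|t|>R_0}\chi f_\theta^2\leq(1+C_{R_0}m)\cE.
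\]

{\bf Step.~4}\quad We show that $\cE$ is bounded.

Keep $R_0$ fixed. Let $y=\frac2q\cE$, so that $\|v\|^2=(1+y)\|\Psi\|^2$ and $d(v)^2\leq y\|\Psi\|^2$. With $\beta=(1+y)^{-1/2}$, assumption \eqref{hyp} gives
\[
\tfrac2q\log I\geq\log(1+y)-Cm(1-\beta^2).
\]
Choose $\alpha=(m+1)\beta$ in \eqref{cut}. Since $\log u\leq\beta u-1-\log\beta$, we have $\zeta_\alpha\leq q(\beta-1-\log\beta)+Cm$. We also have $\beta^2y=1-\beta^2$ and $m^2\beta\sqrt\cE\leq m^2+Cm\beta^2y$. Therefore
\begin{align*}
\tfrac2q\log I&\leq(1+Cm)(1-\beta^2)+2(\beta-1-\log\beta)+Cm^2\\
&=\log(1+y)-(1-\beta)^2+Cm(1-\beta^2)+Cm^2.
\end{align*}
Hence $(1-\beta)^2\leq Cm(1-\beta)+Cm^2$. This gives $y\leq Cm$, that is, $\cE\leq C$.

{\bf Step.~5}\quad We pass to the limit.

We may assume that $f_j\to f_*$ weakly in $H^1_{loc}$ and almost everywhere. By \eqref{mean}, $\int f_*d\sigma_0=0$. By \eqref{D}, $I(f_j)$ is bounded. Since $u_j^q\leq e^{2(m+1)f_j}$, Trudinger's inequality and \eqref{tail} give $I(f_j)\to\int e^{2f_*}d\sigma_0$. By \eqref{hyp},
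\begin{equation}\label{hyp2}
\cD(f_j)\leq(1+o(1))\lambda_1\cE(f_j)\to0.
\end{equation}
By lower semicontinuity, $f_*$ gives equality in Onofri's inequality, and $\rho^m\nabla f_j\to\nabla f_*$ strongly in $L^2(\cC)$. The probability measure $\omega_*$ proportional to $e^{2f_*}\sigma_0$ gives mass $\frac12$ to $\{t>0\}$. So, after a rotation, $f_*$ is the value of $f_w$ at $P=0$, for some $w\geq0$.

Now take $\alpha=1$ in \eqref{cut}. This gives
\begin{align}
\cD(f_j)\geq{}&\Big[\frac{\cE(f_j)}{m+1}-\mathcal{B}\Big]+2\int f_j(d\sigma-d\sigma_0)+\big[\log I(f_j)-\cN(f_j)\big]\notag\\
&-\sup_{R\geq R_0}\langle\zeta_1\rangle_R-Cme^{-cR_0}-o(m).\label{lower}
\end{align}
Let $c_*=-\partial_m\log Z|_{m=0}$ and $\zeta_*=2f_*-f_*^2+2\log\rho+c_*$. Since $\cD_0(f_*)=0$, at the parameters $P_j$ we have
\begin{align}
\cD(f_*)={}&\Big[\frac{\cE(f_*)}{m+1}-\frac12\int_\cC|\nabla f_*|^2\Big]+2\int f_*(d\sigma-d\sigma_0)+\big[\log I(f_*)-\cN(f_*)\big]\notag\\
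&-m\int\zeta_*d\omega_*+o(m).\label{fixed}
\end{align}
We divide \eqref{lower} and \eqref{fixed} by $m$ and compare them term by term.

In the first term of \eqref{lower}, the coefficient of $\rho^{2m}|\nabla f_j|^2$ is
\[
\frac1m\Big(\frac{1}{(m+1)Z}-\frac{\chi}{2\rho^{2m}}\Big)\longrightarrow\frac{c_*-1}{2}+\log\rho(\min\{|t|,R_0\}),
\]
uniformly in $t$. In \eqref{fixed} the limit is the same with $R_0=\infty$, and $|\nabla f_*|\leq C\rho$. The terms containing $f_\theta^2$ converge by the strong convergence of the gradients, and Fatou's lemma applies to $\int f_j^2d\sigma$.

The second terms have the same limit by \eqref{mean}. So do the third, because $\log I-\cN=m(\log I-\frac12\log^2I)+O(m^2)$. For the fourth, we have $\zeta_1/m\leq C$ and $\zeta_1/m\to\zeta_*$ almost everywhere. By Fatou's lemma,
\[
\limsup_{j\to\infty}\sup_{R\geq R_0}\frac{\langle\zeta_1\rangle_R}{m}\leq C+\int_{|t|<R_0}(\zeta_*-C)d\omega_*.
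\]

Letting $j\to\infty$ and then $R_0\to\infty$, we conclude that $\cD(f_j)\geq\cD(f_*)-o(\ve_j)$. Finally, $f_*$ is a critical point of $\cD_0$, and at $P_j$ we have $f_w-f_*=O(\ve_j)$ in $C^1(\bbs^2)$. Hence $\cD(f_*)=\cD(f_w)+o(\ve_j)$. Together with \eqref{hyp2} and $\cE(f_j)-\cE(f_w)\to0$, this yields $\cF(f_w)\leq o(\ve_j)$, that is, $G(w)+\vartheta H(w)\leq0$. By \eqref{pos}, $w=0$. Thus $f_*=0$ and $\cE(f_j)\to0$, so $d(v_j)^2=o(m_j)\|v_j\|^2$.\hfill$\Box$

\end{document}
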